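% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\baselineskip=15pt
\parskip=3pt plus1pt minus.5pt
\font\hd=cmbx10 scaled\magstep1
\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\R{{\bf R}}\def\C{{\bf C}}
\def\F{{\cal F}}\def\LL{{\cal L}}\def\PP{{\cal P}}\def\TT{{\cal T}}
\def\re{\mathop{\rm Re}}\def\im{\mathop{\rm Im}}
\def\Pic{\mathop{\rm Pic}\nolimits}\def\Triv{\mathop{\rm Triv}}
\def\spt{\mathop{\rm spt}}\def\vol{\mathop{\rm vol}}
\def\ref#1{\smallskip\item{#1.}}

\centerline{\hd Dual 3-torus Fibrations and the Missing Mirrors}
\centerline{\hd of Borcea-Voisin Threefolds}
\medskip
\bigskip\bigskip

{\hd \S 0. Introduction}

According to Strominger, Yau and Zaslow [25], the two members of a mirror
pair of Calabi-Yau threefolds should be fibred over a common base by special
Lagrangian 3-tori, with corresponding fibres dual. This was first tested on
the threefolds of Borcea [7] and Voisin [28]. One takes a K3 surface $S$ with
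an involution $\iota$ negating the holomorphic 2-form, and an elliptic curve
$A$. The group $G$ generated by $\tau=(\iota,-1)$ acts on $V=S\times A$, and
the {\it Borcea-Voisin orbifold} $Y=V/G$ has a crepant resolution $X$. There
are 75 families of these, indexed by Nikulin's triples $(r,a,\delta)$ [22].

Gross and Wilson [13] constructed a special Lagrangian fibration for the
Ricci-flat orbifold metric on $Y$, and proved that the Borcea-Voisin mirror is
a topological compactification of its dual. They assume that the
anti-invariant lattice $T\subseteq H^2(S,\Z)$ contains a unimodular hyperbolic
plane, that the period of $S$ is a general point of a certain real
hypersurface in the period domain, and that the K\"ahler class is general. The
first assumption excludes twelve families, namely those which have no
Borcea-Voisin mirror (see [7, 28, 11]).

Here we find all the special Lagrangian torus fibrations on all Borcea-Voisin
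orbifolds, and we dualize them. This yields mirrors for eleven of the twelve
excluded families, and shows that the twelfth has no fibration. We use the
following definition, which places no restriction on the dimension of the
discriminant locus.

\proclaim Definition. A special Lagrangian torus fibration on a Calabi-Yau
threefold or orbifold is a continuous map to a topological 3-manifold $B$ with
two properties. Every fibre has finite 3-dimensional Hausdorff measure. Over
some open set $B_0$, whose preimage is dense and misses the singular locus,
the map is a smooth fibre bundle whose fibres are homologous special
Lagrangian 3-tori.

A dual fibration always has a section, and the fibrations on the excluded
families have none. We therefore need the form of the duality proposed by
Hitchin [17] and extended to orbifolds by Hausel and Thaddeus [15]. A {\it
flat gerbe} on a quotient $\check Y=\check V/G$ is a class $\alpha\in
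H^2_G(\check V,\R/\Z)$. If $\alpha$ vanishes on a torus $\check F\subseteq
\check V$, its trivializations there form, up to equivalence, a torsor
$\Triv(\check F,\alpha)$ under $H^1(\check F,\R/\Z)$. The pair
$(\check Y,\alpha)$ also has Hodge numbers, recalled in \S 3, which for
$\alpha=0$ are those of the crepant resolution.

\proclaim Definition. We say that $Y=V/G$ and $(\check Y,\alpha)$ are SYZ
partners if $V$ and $\check V$ have $G$-equivariant special Lagrangian torus
fibrations over the same base, whose smooth fibres satisfy
$$\check F_b=H^1(F_b,\R/\Z),\qquad F_b=\Triv(\check F_b,\alpha),$$
the identifications being smooth in $b$ and $G$-equivariant.

\proclaim Theorem. Let $Y$ be a Borcea-Voisin orbifold of type $(r,a,\delta)$,
with any Ricci-flat K\"ahler orbifold metric.
\item{(1)} $Y$ has a special Lagrangian torus fibration if and only if
$(r,a,\delta)\ne(20,2,1)$. The general fibres of any such fibration are fibres
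of a map $\pi:Y\to B$ induced by the product of a special Lagrangian fibration
$f$ on $S$, with fibre class $E\in T$, and a linear circle fibration on $A$.
\item{(2)} The dual of $\pi$ is compactified by a special Lagrangian fibration
on a second Ricci-flat Borcea-Voisin orbifold $\check Y$, and the two
fibrations induce the same pair of affine structures on $B_0$ with their roles
exchanged.
\item{(3)} Suppose the fibres of $f$ are irreducible, as they are for a dense
open set of periods and K\"ahler classes. Then $\check Y$ has a natural flat
gerbe $\alpha$ such that $Y$ and $(\check Y,\alpha)$ are SYZ partners, and
$$h^{p,q}(X)=h^{3-p,q}(\check Y,\alpha)\quad\hbox{for all $p,q$.}$$
\item{(4)} In (3), either $E.T=\Z$ or $E.T=2\Z$. In the first case $\check Y$
lies in the Borcea-Voisin mirror family and $\alpha$ comes from a real
cohomology class. In the second, $\check Y$ has invariants
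$(\check r,\check a)=(20-r,a-2)$ and $\alpha$ does not come from a real class.

The range in (1) is exactly what one could hope for, since for the type
$(20,2,1)$ the K3 surface is rigid and $X$ has no large complex structure
limit.

Several ingredients are due to others. The dual of a K3 fibration with
arbitrary period was described through the Jacobian by Gross [12]. That the
lack of a section is dual to a gerbe is the theme of [17, 15, 9]. The
involutions with invariants $(20-r,a-2)$ occur in the work of Alexeev and
Engel [1] on compactifying K3 moduli, together with equivariant Lagrangian
torus fibrations. For the threefold with Hodge numbers $(51,3)$, Vafa and
Witten [27] found a mirror using discrete torsion on a torus orbifold (see
also [4]), and mirrors with the expected Hodge numbers for the types with
$r+a=22$ have been postulated in the physics literature [18]. A generalization
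of Borcea-Voisin duality in another direction is given in [8].

As in [13], our fibrations are for the orbifold metric. For smooth Ricci-flat
metrics near a large complex structure limit, fibrations are now known to
exist on all but a small part of the volume [6, 19]. We do not construct a
fibration on the whole of $X$ for such a metric. We do prove in \S 5 that
passing to a nearby smooth Ricci-flat metric cannot restore the missing
section. In particular the conjecture at the end of [13] fails as stated.

Existence in (1) is proved in \S 1, parts (2)--(4) in \S\S 2 and 3, and the
rest of (1) in \S 4.

\bigskip
{\hd \S 1. Fibrations on K3 Surfaces with Involution}

Put $L=H^2(S,\Z)$, which we identify with $H_2(S,\Z)$, and $\theta=-\iota^*$.
Let $M$ be the sublattice fixed by $\iota^*$; the one fixed by $\theta$ is
$T$. We recall the following from [22] (see also [28]). The signatures of $M$
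and $T$ are $(1,r-1)$ and $(2,20-r)$. Both have discriminant group $(\Z/2)^a$,
where $a\le 11$, and $\delta\in\{0,1\}$ is zero exactly when their
discriminant forms take integer values. The fixed curve $C$ of $\iota$ is
empty for the Enriques type $(10,10,0)$, and consists of two elliptic curves
for $(10,8,0)$. Otherwise it consists of a curve of genus $(22-r-a)/2$ and
$(r-a)/2$ further rational curves. If $C\ne\emptyset$, the surface $S/\iota$
is rational. Write $N$ for the number of components of $C$ and $N'$ for the
sum of their genera. Then for $C\ne\emptyset$,
$$N=(r-a)/2+1,\qquad N'=(22-r-a)/2.\eqno(*)$$

\proclaim Lemma 1.1. $T$ contains a primitive isotropic vector $E$ if and only
if the type is not $(20,2,1)$. For any such $E$ we have $E.T=m\Z$ with $m=1$
or $2$.

Proof: For $r\le17$, the lattice $T$ is indefinite of rank at least 5, and
Meyer's theorem applies. For $r=18,19$, Nikulin's classification shows that
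$T$ has a summand $U(1)$, $U(2)$ or $\langle2\rangle\oplus\langle-2\rangle$,
where $U(n)$ is the hyperbolic plane scaled by $n$. The only type with $r=20$
is $(20,2,1)$, and there $T$ is definite. Finally, $E/m$ has order $m$ in the
discriminant group. $\bullet$

We have $m=1$ exactly when $E$ lies in a summand $U(1)$ of $T$. The twelve
types with no such summand are $(14,6,0)$ and the eleven with $r+a=22$
[7, 28]. For these only $m=2$ can occur.

Since $H^1(S)=0$, every K\"ahler class on $V$ is a sum of classes from the
factors, so every Ricci-flat K\"ahler metric on $Y$ comes from a product
metric. Let $\omega$ be the $\iota$-invariant K\"ahler form on $S$, and
$\Omega$ a holomorphic 2-form with $(\re\Omega)^2=\omega^2$. Hyperk\"ahler
rotation gives a K3 surface $Z$, on the same manifold, with K\"ahler form
$\re\Omega$ and holomorphic 2-form
$$\Omega_Z=\im\Omega+i\omega.$$
The surfaces calibrated by $\re\Omega$ are the holomorphic curves of $Z$ [14].
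As $\iota^*\Omega_Z=-\bar\Omega_Z$, the map $\iota$ is anti-holomorphic on $Z$
(cf.\ [13], (2.2)), and $\theta$ permutes the classes of irreducible curves.

Let $E\in T$ be primitive and isotropic. The orthogonal complement of $\Omega$
in $T\otimes\R$ is negative definite, so $\Omega.E\ne0$. We choose the phase
of $\Omega$ so that $\Omega.E>0$. Then $E\in\Pic Z$, and $h^0(E)\ge2$ by
Riemann-Roch.

\proclaim Proposition 1.2. There is an isometry $w$ of $L$ commuting with
$\theta$ such that $wE$ is the fibre class of an elliptic fibration $f:Z\to
P={\bf P}^1$, whose fibres are permuted by $\iota$. If $(\C\Omega,[\omega])$
avoids a locally finite union of nowhere dense real analytic subsets, one can
take $w=1$, and all fibres of $f$ are irreducible.

Proof: If $Z$ is not projective, it has algebraic dimension one, and its
algebraic reduction is an elliptic fibration containing all curves in its
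fibres [5]. The isotropic class $E$ is orthogonal to the fibre class, and so
proportional to it. Both are primitive, so they are equal.

Suppose $Z$ is projective and $E.\rho<0$ for a $(-2)$-curve $\rho$. Then
$\rho'=\theta\rho$ is a $(-2)$-curve with $E.\rho'=E.\rho$. We cannot have
$\rho.\rho'\ge2$, since $\rho+\rho'$ would then be nef. According as
$\rho'=\rho$, $\rho.\rho'=0$ or $\rho.\rho'=1$, apply to $E$ the isometry
$s_\rho$, $s_\rho s_{\rho'}$ or $s_{\rho+\rho'}$, where $s$ denotes
reflection. This isometry commutes with $\theta$, keeps $E$ effective, and
lowers its degree on a fixed ample class. After finitely many steps $E$ is
nef, and so is a fibre class by [23]. In both cases the fibre class is fixed
by $\theta$, so $\iota$ permutes the fibres.

If $E$ is not nef, or if there is a reducible fibre, then some divisor in
$|E|$ contains a $(-2)$-curve $\rho$. It satisfies
$$\rho.\omega=0,\qquad (\rho.\Omega)/(E.\Omega)\in(0,1].$$
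The projection of $\rho$ to the positive 3-space spanned by $\omega$,
$\re\Omega$ and $\im\Omega$ is thus bounded, and $\rho^2=-2$. Hence only
finitely many $\rho\in L$ occur as $(\C\Omega,[\omega])$ varies in a compact
set. For a given $\rho$, suppose the displayed conditions held on an open set.
The first gives $\rho\in T$. The second says that a holomorphic function on an
open part of the period domain is real, and hence constant. Such periods span
$T\otimes\C$, so $\rho$ is a multiple of $E$, which is absurd. $\bullet$

From now on $E$ denotes the fibre class, and $v=\Omega.E$ the area of a fibre.
Replacing $E$ by $wE$ has not changed $m$. Let $\iota'$ be the induced
anti-holomorphic involution of $P$, let $P_0$ be the set of regular values of
$f$, and put $Z_b=f^{-1}(b)$.

Choose a primitive class $e\in H_1(A,\Z)$. Take a linear coordinate $z=x+iy$
on $A$ in which the K\"ahler form is $dx\wedge dy$ and $e$ is a real period
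$\ell>0$. Then $y$ defines a circle fibration $g:A\to S^1=\R/h\Z$. The fibres
of $f\times g$ are calibrated by $\re(\Omega\wedge dz)$, and we obtain a
special Lagrangian torus fibration
$$\pi:Y\to B=(P\times S^1)/G.$$
Here $B_0$ is the image of the part of $P_0\times S^1$ on which $G$ acts
freely. If $\iota'$ has fixed points, then $B\cong S^3$ by [13], (3.2).
Otherwise $G$ acts freely on $P\times S^1$, which can happen only for the
Enriques type. This proves the existence statement in part (1) of the Theorem.

\bigskip
{\hd \S 2. The Dual Surface and its Gerbe}

An elliptic K3 surface has no multiple fibres, so $f$ has local holomorphic
sections everywhere. Let $\check f:J\to P$ be the relatively minimal Jacobian
fibration [5], with zero section $o$. For $b\in P_0$ its fibre is
$$J_b=\Pic^0Z_b=H^1(Z_b,\R/\Z),$$
the torus of flat unitary line bundles on $Z_b$. Thus $J$ compactifies the
dual of $f$. A section $s$ of $f$ over $U\subseteq P$ gives an isomorphism
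$Z|_U\cong J|_U$, which on smooth fibres is $t\mapsto{\cal O}(t-s(b))$. Two
such isomorphisms differ by translation by a holomorphic section. Translations
preserve holomorphic 2-forms, so $\Omega_Z$ induces a nowhere vanishing
holomorphic 2-form $\Omega_J$. The Euler characteristic of $J$ is 24, and so
$J$ is a K3 surface.

The dual involution $\check\iota$ is defined over $P_0$ by pulling back flat
line bundles under $\iota$.

\proclaim Proposition 2.1. The involution $\check\iota$ extends to $J$. There
is a complex structure $\check S$ on $J$, with an invariant Ricci-flat
K\"ahler form $\check\omega$ and a holomorphic 2-form $\check\Omega$, such
that $\check\iota^*\check\Omega=-\check\Omega$ and the fibres of $\check f$
are calibrated by $\re\check\Omega$. Under the local isomorphisms $Z|_U\cong
J|_U$ we have $\check\omega=\im\Omega$ and $\im\check\Omega=-\omega$.

Proof: If a flat unitary bundle has a meromorphic section with divisor $D$,
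then the conjugate of its pull-back has one with divisor $\iota D$. The
conjugate of a unitary line bundle is its inverse, so
$\check\iota\,{\cal O}(D)={\cal O}(-\iota D)$. In the charts given by $s$ and
$\iota s\iota'$, the map $\check\iota$ is therefore $\iota$ followed by
fibrewise negation. It extends anti-holomorphically over the singular fibres,
and $\check\iota^*\Omega_J=\bar\Omega_J$.

If $\kappa_0$ is a K\"ahler class on $J$, so is
$\kappa_0-\check\iota^*\kappa_0$. Let $\kappa$ be the Ricci-flat form in a
multiple of this class, scaled so that $\kappa^2=(\re\Omega_J)^2$. By
uniqueness, $\check\iota^*\kappa=-\kappa$. Rotating the hyperk\"ahler triple
$(\kappa,\re\Omega_J,\im\Omega_J)$, we take
$$\check\omega=\re\Omega_J,\qquad\check\Omega=\kappa-i\im\Omega_J.\quad\bullet$$

{\it For the rest of this section we assume that the fibres of $f$ are
irreducible.} We mark the invariants of $(\check S,\check\iota)$ with a check.
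Let $\Lambda\subseteq H^2(J,\Z)$ be the orthogonal complement of the
unimodular plane spanned by $o$ and a fibre.

\proclaim Lemma 2.2. There is an isometry $\Lambda\cong E^\perp/\Z E$ taking
$\check\iota^*$ to $\theta$. It identifies $\check M$ with $(E^\perp\cap T)/\Z
E$. In particular $\check r=20-r$ and $\check a=a-2(m-1)$.

Proof: Since the fibres are irreducible, the Leray spectral sequences give
$$E^\perp/\Z E=H^1(P,R^1f_*\Z),\qquad\Lambda=H^1(P,R^1\check f_*\Z),$$
compatibly with cup products. Translations act trivially on the cohomology of
the fibres, so the local isomorphisms identify the two sheaves, together with
their pairings. Negation acts on them by $-1$, whence $\check\iota^*=\theta$.

The classes of $o$ and of a fibre are anti-invariant, so $\check
M\subseteq\Lambda$. We note that for $u\in L$,
$$\theta u\equiv u\bmod E\quad\hbox{implies}\quad u\in T,\eqno(**)$$
because $\theta u=u+kE$ gives $u=\theta^2u=u+2kE$. Thus $\check M=(E^\perp\cap
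T)/\Z E$. Now take a basis of $T$ consisting of $E$, lifts of a basis of
$\check M$, and a vector $u$ with $u.E=m$. Expanding the Gram determinant
gives $2^a=m^22^{\check a}$. $\bullet$

When $m=2$, the surface $\check S$ has the wrong fixed curve to give mirror
Hodge numbers. The gerbe will correct this. To define it, let
$\xi=v^{-1}\re\Omega$. This is a K\"ahler form on $Z$, with $\xi.E=1$ and
$\theta\xi=\xi$. As $L$ is unimodular, there is a $\sigma\in L$ with
$\sigma.E=1$. By Lemma 2.2, the class $[\xi]-\sigma$ has an image
$$\beta\in\Lambda\otimes\R/\Z\subseteq H^2(J,\R/\Z).$$
It does not depend on $\sigma$. Since $\theta\sigma$ is another choice for
$\sigma$, the class $\beta$ is $G$-invariant. It also vanishes on $o$.

Now $H^i(J,o;\R/\Z)=0$ for $i=0,1$, and so
$H^2_G(J,o;\R/\Z)=H^2(J,o;\R/\Z)^G$. Moreover $o$ is an equivariant retract of
$J$. Hence $\beta$ has a unique lift
$$\alpha\in H^2_G(J,\R/\Z)$$
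whose restriction to $o$ is zero.

\proclaim Theorem 2.3. For $b\in P_0$ there are identifications
$Z_b=\Triv(J_b,\alpha)$, which are smooth in $b$ and $G$-equivariant.

Proof: Let $\F=R^1f_*(\R/\Z)=R^1\check f_*(\R/\Z)$, with $G$ acting by
$\check\iota^*=-\iota^*$. We compare two $\F$-torsors on $P$.

Over a small disc $U$, each of our surfaces retracts onto one fibre, and so
has $H^2=\Z$. Thus $\alpha$ is trivial on $J|_U$. Its local trivializations
form a $G$-equivariant $\F$-torsor $\TT$, whose class in $H^1(P,\F)$ is the
Leray component of $\beta$.

Similarly $\xi$ is integral on $Z|_U$. The isomorphism classes of unitary line
bundles with connection on $Z|_U$ having Chern form $\xi$ form a second
$\F$-torsor $\PP$. The group $G$ acts on it by sending a bundle to the inverse
of its pull-back under $\iota$. To find the class of $\PP$, fix a unitary line
bundle on $Z$ with Chern class $\sigma$, and a connection on it with Chern
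form $\xi_0$. Over discs $U_i$ covering $P$, write $\xi-\xi_0=da_i$. Adding
$-2\pi\sqrt{-1}\,a_i$ to the connection gives a section of $\PP$ over $U_i$.
These sections differ by the flat bundles defined by the closed forms
$a_i-a_j$. But $([a_i-a_j])$ is the \v Cech cocycle of the Leray component of
$[\xi]-\sigma$.

So $\PP\cong\TT$, once the sign of the action of $\F$ on $\TT$ is suitably
chosen. Since $\check f$ has a section, $H^0(P,\F)=H^1(J,\R/\Z)=0$. The
isomorphism is therefore unique, and hence $G$-equivariant.

Finally let $b\in P_0$. Every holomorphic line bundle of degree one on $Z_b$
has a hermitian metric with Chern form $\xi|_{Z_b}$, unique up to scale.
Therefore $\PP_b=\Pic^1Z_b=Z_b$. As in the proof of Proposition 2.1, the
action of $G$ sends ${\cal O}(t)$ to ${\cal O}(\iota t)$. Local sections of
$\PP$ give smooth sections of $f$, so the identification is smooth in $b$.
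$\bullet$

The group $G$ acts trivially on the fixed curve $\check C$, so
$$H^2_G(\check C,\R/\Z)=H^2(\check C,\R/\Z)\oplus H^1(\check C,\Z/2).$$
Let $\eta$ be the second component of $\alpha|_{\check C}$. We view it as a
flat complex line bundle on $\check C$ with trivial square. It is the bundle
by which the generator of $G$ acts on the gerbe along $\check C$, and it
records where $\iota$ fails to have fixed points.

\proclaim Lemma 2.4. Let $b\in P_0$ be fixed by $\iota'$, and let $\gamma$ be
a component of $\check C\cap J_b$. Then $\eta|_\gamma$ is trivial if and only
if $\iota$ has a fixed point on $Z_b$.

Proof: On $J_b$ the involution $\check\iota$ is linear and reverses
orientation, so $\gamma$ is a translate of a circle subgroup. Restriction of
trivializations is then an equivariant map
$$Z_b=\Triv(J_b,\alpha)\longrightarrow\Triv(\gamma,\alpha),$$
which is a circle bundle over a circle. On the target, $G$ acts by translation
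by $\eta|_\gamma$. If this is non-zero, $\iota$ has no fixed point on $Z_b$.
If it is zero, $\iota$ preserves each circle fibre. It must reverse their
orientation, and so has fixed points. $\bullet$

\proclaim Theorem 2.5. We have
$$\dim H^0(\check C,\eta)=N',\qquad\dim H^{1,0}(\check C,\eta)=N.$$
The class $\alpha$ comes from $H^2_G(J,\R)$ if and only if $m=1$. In that case
$\eta$ is trivial and $\check\iota$ has type $(20-r,a,\delta)$.

Proof: Suppose $m=1$. Then we can take $\sigma\in T$, and $[\xi]-\sigma$
defines an element of $\check M\otimes\R=H^2_G(J,\R)$. Its image modulo $\Z$
lifts $\beta$ and vanishes on $o$, so equals $\alpha$. Hence $\eta$ is
trivial. Also $T\cong U(1)\oplus\check M$, which gives the type of
$\check\iota$. By $(*)$ we get $\check N=N'$ and $\check N'=N$. This is also
true for the Enriques type, where all four numbers vanish.

Conversely, suppose $\alpha$ comes from $\check M\otimes\R$. After changing
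$\sigma$ by an element of $E^\perp$, the class $[\xi]-\sigma$ is then
$\theta$-invariant modulo $E$. By $(**)$ we have $\sigma\in T$, so $m=1$.

Now let $m=2$. Then $\check a\le9$, so $\check C\ne\emptyset$, and
$W=\check S/G$ is a rational surface. We claim that $\eta$ is non-trivial.
Otherwise $\alpha|_{\check C}$ comes from a real class, and the Bockstein of
$\alpha$ in $H^3_G(J,\Z)$ restricts to zero on $\check C$. The Bockstein then
comes from
$$H^3_G(J,\check C;\Z)=H^3(W,\check C;\Z),$$
and so is pulled back from $H^3(W,\Z)=0$. Thus $\alpha$ comes from a real
class, contrary to $m=2$.

Suppose first that $C=\emptyset$. No singular fibre of $f$ is preserved by
$\iota$, since its unique singular point would be fixed. So $\check C$ is
fibred by circles over the fixed circle of $\iota'$, and each of its
components is a torus. By Lemma 2.4, $\eta$ is non-trivial on each component.
Hence $H^*(\check C,\eta)=0$, as required.

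Suppose finally that $C\ne\emptyset$. By $(*)$ and Lemma 2.2,
$$\check N=N'+1,\qquad\check N'=N+1.$$
On a connected curve of genus $n$, a non-trivial flat unitary line bundle has
$H^0=0$ and $\dim H^{1,0}=n-1$. So it remains to show that $\eta$ is
non-trivial on only one component of $\check C$. This is automatic unless
$\check C$ consists of two elliptic curves. In that case, choose a smooth
fibre $Z_b$ meeting $C$; one exists because $C$ meets each fibre in dimension
at most one. By Lemma 2.4, $\eta$ is trivial on the fixed circle of $J_b$
through the origin. It is trivial on the circle $o\cap\check C$, since
$\alpha|_o=0$. These two circles meet transversally in one point, so they
generate the first homology of the torus containing them. Thus $\eta$ is
trivial on that component. $\bullet$

\bigskip
{\hd \S 3. Mirrors of Borcea-Voisin Threefolds}

Let $\varphi$ be a closed $k$-form on the total space of a torus bundle,
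vanishing on the fibres. A $(k-1)$-cycle $c$ in a fibre defines a covector on
the base, whose value on $u$ is the integral over $c$ of the contraction of
$\varphi$ with a lift of $u$. Let $\Gamma(\varphi)$ be the group of covectors
obtained from integral cycles. For a special Lagrangian fibration with phase
zero, the K\"ahler form and the imaginary part of the holomorphic volume form
give two lattices in this way. They define the symplectic and the complex
affine structure on the base, which mirror symmetry should exchange [16].

Write $\omega_Y=\omega+dx\wedge dy$ and $\Omega_Y=\Omega\wedge dz$. The
following is part (2) of the Theorem, and needs no assumption on the fibres of
$f$.

\proclaim Proposition 3.1. The dual of $\pi$ is compactified by a special
Lagrangian fibration on $\check Y=(\check S\times\check A)/(\check\iota,-1)$,
for an elliptic curve $\check A$. The Ricci-flat K\"ahler form and the
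holomorphic 3-form on $\check Y$ can be chosen so that
$$\Gamma(\omega_{\check Y})=\Gamma(\im\Omega_Y),\qquad
\Gamma(\im\Omega_{\check Y})=\Gamma(\omega_Y).$$

Proof: Let $\check v$ be the integral of $\kappa$ over a fibre of $\check f$.
Define $\check\ell,\mu>0$ by
$$\check\ell\mu=v,\qquad\check v\mu=\ell\check\ell.$$
Put $\check A=\C/(\check\ell\Z+i\mu h\Z)$, with coordinate $\check z=\check
x+i\check y$, and map it to $\R/h\Z$ by $y=\check y/\mu$. We identify this
circle bundle with the dual of $g$. The dual of the involution $-1$ is again
$-1$. So over $P_0\times S^1$, the product $\check S\times\check A$ is the
dual of $f\times g$, equivariantly for $G$. Set
$$\omega_{\check Y}=\ell\check\omega+d\check x\wedge d\check y,\qquad
\Omega_{\check Y}=\check\ell^{-1}\check\Omega\wedge d\check z.$$
The fibres are special Lagrangian by Proposition 2.1. Using
$\im\Omega_Y=\im\Omega\wedge dx+\re\Omega\wedge dy$ and its analogue on
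$\check Y$, we find
$$\eqalign{
\Gamma(\omega_Y)&=\Gamma(\omega)\oplus\ell\Z\,dy,\cr
\Gamma(\im\Omega_Y)&=\ell\,\Gamma(\im\Omega)\oplus v\Z\,dy,\cr}
\qquad\eqalign{
\Gamma(\im\Omega_{\check Y})&=\Gamma(\im\check\Omega)\oplus
(\check v\mu/\check\ell)\Z\,dy,\cr
\Gamma(\omega_{\check Y})&=\ell\,\Gamma(\check\omega)\oplus
\check\ell\mu\Z\,dy.\cr}$$
The lattices in each row agree, by Proposition 2.1 and the choice of
$\check\ell$ and $\mu$. $\bullet$

Assume now that $f$ has irreducible fibres, and pull $\alpha$ back to $\check
S\times\check A$. The cohomology of an orbifold with a flat gerbe is a sum
over fixed loci, with coefficients in the flat line bundles induced by the
gerbe ([15], \S 4, following [27]). Here the fixed locus is four copies of
$\check C$, the shift in bidegree is $(1,1)$, and the line bundle is $\eta$
with trivial $G$-action. So the definition reads
$$H^{p,q}(\check Y,\alpha)=H^{p,q}(\check S\times\check A)^G\oplus
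H^{p-1,q-1}(\check C,\eta)^{\oplus4}.$$
The same formula for $Y$, with trivial coefficients, gives the cohomology of
$X$.

\proclaim Theorem 3.2. The orbifolds $Y$ and $(\check Y,\alpha)$ are SYZ
partners, and $h^{p,q}(X)=h^{3-p,q}(\check Y,\alpha)$ for all $p,q$.

Proof: The first of the two identifications of fibres is Proposition 3.1. For
the second, let $c$ be a fibre of $g$ and $\check c$ the dual circle. Since
$\alpha$ is pulled back from $J$, Theorem 2.3 gives
$$\Triv(J_b\times\check c,\alpha)=\Triv(J_b,\alpha)\times
H^1(\check c,\R/\Z)=Z_b\times c.$$
Here we choose origins on the circles $c$ by means of a circle subgroup of $A$
which is a section of $g$. These identifications are smooth and equivariant.

By the K\"unneth formula,
$$h^{1,1}(X)=r+1+4N,\qquad h^{2,1}(X)=21-r+4N'.$$
By Lemma 2.2 and Theorem 2.5,
$$\eqalign{h^{1,1}(\check Y,\alpha)&=\check r+1+4N'=h^{2,1}(X),\cr
h^{2,1}(\check Y,\alpha)&=21-\check r+4N=h^{1,1}(X).\cr}$$
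Both diamonds have the usual symmetries, because $\eta$ is real, and both have
the border of a Calabi-Yau threefold. $\bullet$

Together with Proposition 1.2, Lemma 2.2 and Theorem 2.5, this proves parts
(3) and (4) of the Theorem. For the eleven families which have a fibration but
no Borcea-Voisin mirror, the result is as follows.
$$\vbox{\halign{\hfil$#$\hfil\quad&\hfil$#$\hfil\quad&\hfil$#$\hfil\quad
&\hfil$#$\hfil\cr
(r,a,\delta)&(h^{1,1},h^{2,1})(X)&(\check r,\check a)&
\hbox{genera in $\check C$}\cr
\noalign{\smallskip\hrule\smallskip}
(10+N,12-N,1),\ 1\le N\le9&(11+5N,11-N)&(10-N,10-N)&N+1\cr
(18,4,0)&(51,3)&(2,2)&9\cr
(14,6,0)&(35,11)&(6,4)&6,\ 0\cr}}$$
For example, the mirror of the threefold with Hodge numbers $(56,2)$ is built
from a double plane, and $\eta$ is a non-trivial 2-torsion line bundle on the
branch sextic.

{\it Remarks.} (1) When $m=1$, the class $\beta$ is the $B$-field given by the
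mirror map of [13], (1.1). Theorem 2.3 recovers $f$ from it whether or not $f$
has a holomorphic section. This is why no condition on the period is needed.

(2) Irreducibility cannot simply be dropped from Theorem 3.2. Suppose $f$ has
one reducible fibre, of type $I_2$, and $\iota$ preserves both components.
Their classes are anti-invariant on both $Z$ and $J$, and the argument of
Lemma 2.2 gives $\check r=19-r$. For any gerbe on $\check Y$ we have
$h^{1,1}-h^{2,1}=6(\check r-10)$, whereas a mirror would require $6(10-r)$.

\bigskip
{\hd \S 4. Classification of the Fibrations}

By a {\it special Lagrangian cycle} in $V$ we mean an integral current without
boundary, calibrated by $\re(\Omega\wedge dz)$. We use the following standard
facts. Such cycles of bounded mass form a compact set [10]. By the
monotonicity formula they have bounded multiplicities, their density is at
least one at each point of their support, and convergence of cycles implies
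Hausdorff convergence of supports. If the limit is a smooth submanifold with
multiplicity one, the convergence is smooth [2]. The singular set of the
support has Hausdorff dimension at most one [3], and so cannot disconnect a
3-manifold. The regular set is real analytic. Finally, the small special
Lagrangian deformations of a compact special Lagrangian submanifold form a
manifold, whose tangent space is the space of harmonic 1-forms [20].

\proclaim Lemma 4.1. Let $f$ and $g$ be as in \S 1, and let $Q$ be a special
Lagrangian cycle whose real homology class is a multiple of $E\times e$. Then
$f\times g$ is constant on each component of the regular set of $Q$. Any
smooth fibre of $f\times g$ which meets $\spt Q$ is contained in it.

Proof: We have $\re(\Omega\wedge dz)=\re\Omega\wedge dx-\im\Omega\wedge dy$.
The last term is closed and integrates to zero on $E\times e$. So the mass of
$Q$ equals $Q(\re\Omega\wedge dx)$. By Wirtinger's inequality, each tangent
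plane of $Q$ is then the sum of $\R\partial_x$ and a complex line tangent to
$Z$. Let $\nu$ be an area form on $P$. On such planes $f^*\nu\wedge dx\ge0$,
with equality only if $df$ vanishes on the plane. Since $Q(f^*\nu\wedge
dx)=0$, the first statement follows.

A component of the regular set lying in a smooth fibre $F$ is open and closed
in the complement in $F$ of the singular set of $Q$. Hence $F\subseteq\spt Q$.
There are only finitely many such $F$, as the mass is finite, and the regular
set is dense in $\spt Q$. This gives the second statement. $\bullet$

\proclaim Theorem 4.2. Let $\pi':Y\to B'$ be any special Lagrangian torus
fibration. Then there are $E\in T$ and $e\in H_1(A,\Z)$ as in \S 1 such that
every fibre of $\pi'$ over $B'_0$ is a fibre of the associated map $\pi$. In
particular, $Y$ is not of type $(20,2,1)$.

Proof: Let $\psi:V\to B'$ be the induced map and $p:V\to S$ the projection.
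Call a component of a fibre of $\psi$ over $B_0'$ a {\it leaf}. The leaves are
special Lagrangian tori, and their union is dense. The leaves near a leaf $F$
form a 3-dimensional family, so by [20] they are all of its small
deformations. It follows that non-zero harmonic 1-forms on $F$ have no zeros.
It also follows that the translate $F+t$ is a leaf for all small $t\in A$, and
that $dx$ and $dy$ restrict to harmonic forms on $F$.

No leaf is preserved by $\tau$. Indeed, the same would be true of nearby
leaves, giving $F+t=\tau(F+t)=F-t$ for all small $t$. Then $F$ would contain a
translate of $A$, which is impossible for a Lagrangian. So each fibre of
$\pi'$ over $B_0'$ is covered by two disjoint leaves. Thus all leaves have the
same volume, and we may assume that all are calibrated by $\re(\Omega\wedge
dz)$.

Let $\LL$ be the closure of the set of leaves among special Lagrangian cycles.
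It is compact. By continuity, each member of $\LL$ is supported in a single
fibre of $\psi$.

{\it Claim 1:} $\LL$ is invariant under translation by $A$. Consequently, if a
leaf meets a translate of a leaf, the two are equal.

{\it Claim 2:} On some leaf, $dx$ and $dy$ are linearly dependent over $\R$.

{\it Proof of Claim 1:} Fix a leaf $F$. The set of $t\in A$ with $F+t\in\LL$
is closed and contains $0$, so it is enough to show that it is open. Let
$F'=F+t$ belong to $\LL$, and let $\Phi$ be the fibre of $\psi$ containing it.
Since $\Phi$ has finite 3-dimensional measure, there is a point $q\in F'$ at
which $\Phi\setminus F'$ has density zero ([10], 2.10.19).

Let $Q\in\LL$ have $q$ in its support. Then $\spt Q\subseteq\Phi$, and $\spt
Q$ has positive lower density at $q$. So the regular set of $Q$ meets $F'$ in
a set of positive measure, and by analyticity they share an open subset. By
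analytic continuation in the complement of the singular set of $Q$, we get
$F'\subseteq\spt Q$. The two cycles have the same mass, so $Q=F'$.

Hence leaves through points tending to $q$ converge to $F'$, and they do so
smoothly. There is therefore a neighbourhood $O$ of $q$ such that every leaf
meeting $O$ is a small deformation of $F'$. The small deformations of $F'$ are
translates of those of $F$, so they foliate a neighbourhood of $F'$. As the
leaves are dense in $O$, all sufficiently small deformations of $F'$ are
limits of leaves. This applies in particular to the small translates of $F'$,
and proves the first statement.

If $F+t$ meets a leaf $F''$, it lies in the same fibre of $\psi$. This fibre
is the disjoint union of $F''$ and $\tau F''$, so $F+t=F''$. $\bullet$

{\it Proof of Claim 2:} Suppose not. Then on each leaf $F$, no non-zero
combination of $dx$ and $dy$ vanishes anywhere. So $F\to A$ is a submersion,
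and is onto. For a Lagrangian plane $\Pi$ tangent to $V$, the kernel of
$dp|_\Pi$ is the symplectic complement of $dz(\Pi)$ in the tangent space of
$A$. Thus $dz|_\Pi$ has real rank two exactly when $dp|_\Pi$ is injective. In
particular $p|_F$ is an immersion, and the stabilizer $\Delta_F\subseteq A$ of
$F$ is finite.

By Claim 1, $p(F)=F/\Delta_F$ is an embedded hypersurface in $S$, and two such
hypersurfaces are equal or disjoint. Since $S$ is simply connected, $p(F)$
bounds two connected closed regions, which we call {\it sides}. The interior
of any side contains another side, by density of the leaves. Choose sides
$D_1,D_2,\ldots$, with $\partial D_k=p(F_k)$, such that $D_{k+1}$ lies in the
interior of $D_k$ and has volume within $1/k$ of the infimum for such sides.

The intersection $K=\bigcap D_k$ has empty interior. Otherwise some $p(F)$
meets the interior of $K$, and one of its sides $D$ lies in the interior of
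every $D_k$. Then
$$\vol D<\vol K\le\vol D_{k+1}\le\vol D+1/k$$
for all $k$, which is impossible. Passing to a subsequence, let $F_k\to
Q\in\LL$. Every ball centred on $K$ meets $\partial D_k$ for large $k$. So
$K\subseteq p(\spt Q)$, a set of volume zero, and hence $\vol D_k\to0$.

The map $\spt Q\to A$ is onto, since this holds for each $F_k$. The singular
set of $Q$ has image of measure zero. By Sard's theorem there is thus a
regular point of $Q$ at which $dz$ has rank two. Near it, $\spt Q$ is the
graph $\Sigma$ of a map $u$ from a real analytic hypersurface in $S$ to $A$.

The orders of the groups $\Delta_{F_k}$ are bounded. If they were not, these
groups would contain non-zero elements tending to $0$, and in the limit $\spt
Q$ would be invariant under a one-parameter subgroup of $A$. This is
incompatible with $\Sigma$ being a graph. Therefore, as currents,
$$p_*Q=\lim p_*F_k=\lim\pm|\Delta_{F_k}|\,\partial D_k=0.$$

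By the area formula, for almost every point of $p(\Sigma)$ the points of $\spt
Q$ above it are regular, $p$ is an immersion at each of them, and their
oriented multiplicities add up to zero. The regular points at which $p$ is an
immersion are covered by countably many analytic graphs. So one such graph
$\Sigma'$ has projection meeting $p(\Sigma)$, with the opposite orientation,
in a set of positive measure. By analyticity, after shrinking, $\Sigma$ and
$\Sigma'$ are graphs of maps $u$ and $u'$ over the same connected
hypersurface, and induce opposite orientations on it.

Translations preserve the calibration, so $u'-u$ is not constant. It therefore
takes infinitely many values $t$. For each of them $Q+t\in\LL$ meets $Q$, and
so lies in the same fibre of $\psi$. That fibre contains infinitely many
disjoint translates of $\Sigma$, contradicting the finiteness of its measure.
$\bullet$

We can now finish the proof of the theorem. After rotating $z$, and changing
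the phase of $\Omega$ to compensate, there is a leaf $F$ with $dy|_F=0$. Being
Lagrangian, $F$ is tangent to $\partial_x$. Its image in $A$ is a compact
horizontal line, that is, a circle $c$ with some primitive class $e$. Thus
$F=F_1\times c$, where $F_1$ is a torus calibrated by $\re\Omega$. So $F_1$ is
a smooth fibre of an elliptic fibration $f$ on $Z$; let $E$ be its class.

Since $\tau F$ is a leaf, Claim 1 shows that the elliptic curve $\iota F_1$ is
equal to or disjoint from $F_1$. It is therefore also a fibre, and $E\in T$.
Every fibre of $\psi$ over $B_0'$ now has real homology class $2E\times e$. By
Lemma 4.1, each leaf lies in a fibre of $f\times g$. The components of
singular fibres of $f$ are rational, so each leaf is a whole smooth fibre. The
last assertion follows from Lemma 1.1. $\bullet$

This completes the proof of the Theorem of \S 0.

\bigskip
{\hd \S 5. Smooth Metrics and Sections}

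One might suspect that the lack of a section for $m=2$ is caused by the
degenerate metric, and that for a smooth metric $X$ has a better fibration,
with smaller fibres and with a section. We show that this is not so. Let $\pi$
be as in \S 1 and let $F$ be a fibre over $B_0$, viewed as a torus in $X$.

\proclaim Theorem 5.1. Suppose $m=2$. For every K\"ahler class on $X$ close
enough to the pull-back of $[\omega_Y]$, the following holds. If a special
Lagrangian torus fibration for the Ricci-flat metric has fibre class
proportional to $[F]$ in $H_3(X,\R)$, then no class in $H_3(X,\Z)$ has
intersection number one with its fibres.

Proof: First, every $u\in H^3(X,\Z)$ is even on $F$. To see this, pull $u$
back to the blow-up of $V$ along the fixed locus $V^G$, and push it forward to
$V$. The result is $G$-invariant, so it lies in $T\otimes H^1(A,\Z)$. Its
value on $E\times e$ is $u(F)$, and $E.T=2\Z$.

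If the theorem fails, there is thus a sequence of K\"ahler classes tending to
$[\omega_Y]$, and of fibrations with fibre classes $\lambda_k[F]$, where
$0<\lambda_k\le1/2$. We may assume $\lambda_k\to\lambda$. By [26] (see also
[24]), the Ricci-flat metrics converge smoothly to the orbifold metric on
compact subsets of the complement of the exceptional divisors. Choose smooth
fibres $F_k$ passing through points which tend to a point $q\in F$. They are
calibrated, so their volumes tend to $\lambda\vol F$.

Lift the $F_k$ to $V\setminus V^G$. A subsequence converges there to a
$G$-invariant rectifiable current $Q$ of finite mass, calibrated by
$\re(\Omega\wedge dz)$ and without boundary in $V\setminus V^G$. By
monotonicity, both preimages of $q$ lie in $\spt Q$.

Regard $Q$ as a current on $V$. Its boundary is a flat 2-cycle supported on
the complex curve $V^G$. By the constancy theorem ([10], 4.1.31), $\partial Q$
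is a linear combination of the components of $V^G$. For any smooth function
$\chi$ we have
$$\partial Q(\chi\omega_Y)=Q(d\chi\wedge\omega_Y)=0,$$
since $Q$ is Lagrangian. As $\omega_Y$ is positive on $V^G$, this gives
$\partial Q=0$.

A tubular neighbourhood of $V^G$ has $H^3=0$. So every invariant class in
$H^3(V,\R)$ is represented by an invariant form vanishing near $V^G$, and such
forms descend to $X$. Evaluating on them, we find $[Q]=2\lambda\,E\times e$.
The mass of $Q$ is therefore $2\lambda\vol F\le\vol F$. On the other hand, the
two preimages of $q$ lie on different smooth fibres of $f\times g$. By Lemma
4.1 both fibres lie in $\spt Q$, so the mass is at least $2\vol F$. This is a
contradiction. $\bullet$

The conjecture in [13], \S 4 concerns a general complex structure near a large
complex structure limit, in the sense of [21], and a general K\"ahler class.
Its first three parts assert that there is a special Lagrangian torus
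fibration over $S^3$ with a section, whose Leray filtration on $H^3$ is the
monodromy weight filtration. In particular the fibre class should span the
lowest weight space.

\proclaim Corollary 5.2. This conjecture fails for the Borcea-Voisin
threefolds of type $(19,3,1)$.

Proof: Here $N'=0$ and $h^{2,1}(X)=2$. So all small deformations of $X$ come
from $S$ and $A$, and $H^3(X,\Q)=T\otimes H^1(A,\Q)$. Each component of the
period domain is a product of two upper half-planes. At the cusp defined by
$E$ and $e$, let $n_1$ and $n_2$ be the logarithms of unipotent monodromies of
the two factors. The image of $n_1^2$ on $T\otimes\Q$ is $\Q E$, and that of
$n_2$ on $H^1(A,\Q)$ is $\Q e$. So the cusp is a maximally unipotent point,
with lowest weight space $\Q[F]$. For general period and $\omega$, the class
$E$ is a fibre class by Proposition 1.2. As $r+a=22$, we have $m=2$. Theorem
5.1 now excludes the conjectured fibration for a non-empty open set of
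K\"ahler classes. $\bullet$

Our results suggest dropping the section from that conjecture, and allowing
the mirror to carry a flat gerbe. They leave the following open.

{\it Question.} Suppose $C\ne\emptyset$ and the type is not $(20,2,1)$. Does
$X$ have a special Lagrangian torus fibration with fibre class $[F]$, for the
Ricci-flat metric in a general K\"ahler class near $[\omega_Y]$?

\bigskip
\noindent{\hd References}\medskip

\ref{1} Alexeev, V., Engel, P.: Compactifications of moduli spaces of K3
surfaces with a nonsymplectic involution. Eprint arXiv:2208.10383.

\ref{2} Allard, W.K.: On the first variation of a varifold. Ann. Math.
{\bf 95}, 417--491 (1972).

\ref{3} Almgren, F.J.: Almgren's Big Regularity Paper. World Scientific 2000.

\ref{4} Aspinwall, P.S., Morrison, D.R. (with an appendix by M. Gross): Stable
singularities in string theory. Comm. Math. Phys. {\bf 178}, 115--134 (1996).

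\ref{5} Barth, W., Hulek, K., Peters, C., Van de Ven, A.: Compact Complex
Surfaces. Second edition, Springer 2004.

\ref{6} Blum, H., Liu, Y.: Valuative independence for Calabi-Yau varieties.
Preprint 2026.

\ref{7} Borcea, C.: K3 surfaces with involution and mirror pairs of Calabi-Yau
manifolds. In: Mirror Symmetry II, AMS/IP 1997, 717--743.

\ref{8} Chiodo, A., Kalashnikov, E., Veniani, D.C.: Semi-Calabi-Yau orbifolds
and mirror pairs. Eprint arXiv:1509.06685.

\ref{9} Donagi, R., Pantev, T.: Torus fibrations, gerbes, and duality. Mem.
Amer. Math. Soc. {\bf 193}, no. 901 (2008).

\ref{10} Federer, H.: Geometric Measure Theory. Springer 1969.

\ref{11} Goto, Y., Livn\'e, R., Yui, N.: Automorphy of Calabi-Yau threefolds
of Borcea-Voisin type over $\Q$. Eprint arXiv:1212.3399.

\ref{12} Gross, M.: Special Lagrangian fibrations II: Geometry. Eprint
math/9809072.

\ref{13} Gross, M., Wilson, P.M.H.: Mirror symmetry via 3-tori for a class of
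Calabi-Yau threefolds. Math. Ann. {\bf 309}, 505--531 (1997). Eprint
alg-geom/9608004.

\ref{14} Harvey, R., Lawson, H.B.: Calibrated geometries. Acta Math.
{\bf 148}, 47--157 (1982).

\ref{15} Hausel, T., Thaddeus, M.: Mirror symmetry, Langlands duality, and the
Hitchin system. Invent. Math. {\bf 153}, 197--229 (2003).

\ref{16} Hitchin, N.: The moduli space of special Lagrangian submanifolds.
Ann. Scuola Norm. Sup. Pisa {\bf 25}, 503--515 (1997).

\ref{17} Hitchin, N.: Lectures on special Lagrangian submanifolds. Eprint
math/9907034.

\ref{18} Kakushadze, Z.: Type I on (generalized) Voisin-Borcea orbifolds and
non-perturbative orientifolds. Eprint hep-th/9904211.

\ref{19} Li, Y.: Valuative independence and metric SYZ conjecture. Eprint
arXiv:2605.00516.

\ref{20} McLean, R.C.: Deformations of calibrated submanifolds. Comm. Anal.
Geom. {\bf 6}, 705--747 (1998).

\ref{21} Morrison, D.R.: Compactifications of moduli spaces inspired by mirror
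symmetry. Ast\'erisque {\bf 218}, 243--271 (1993).

\ref{22} Nikulin, V.V.: Discrete reflection groups in Lobachevsky spaces and
algebraic surfaces. Proc. ICM, Berkeley 1986, 654--671.

\ref{23} Piatetski-Shapiro, I.I., Shafarevich, I.R.: A Torelli theorem for
algebraic surfaces of type K3. Math. USSR Izvestiya {\bf 5} (1971).

\ref{24} Ruan, W.-D., Zhang, Y.: Convergence of Calabi-Yau manifolds. Eprint
arXiv:0905.3424.

\ref{25} Strominger, A., Yau, S.-T., Zaslow, E.: Mirror symmetry is T-duality.
Nucl. Phys. B {\bf 479}, 243--259 (1996).

\ref{26} Tosatti, V.: Limiting behavior of Calabi-Yau metrics when the
K\"ahler class degenerates. J. Eur. Math. Soc. {\bf 11}, 755--776 (2009).

\ref{27} Vafa, C., Witten, E.: On orbifolds with discrete torsion. J. Geom.
Phys. {\bf 15}, 189--214 (1995).

\ref{28} Voisin, C.: Miroirs et involutions sur les surfaces K3. Ast\'erisque
{\bf 218}, 273--323 (1993).

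\bye
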